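\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm tr\,}}
\def\Tr{{\rm Tr\,}}
\def\bu{{\bf u}}
\def\bp{{\bf p}}
\def\hp{\hat{\bf p}}
\def\bE{{\bf E}}
\def\bB{{\bf B}}
\def\bs{\boldsymbol{\sigma}}
\def\bP{\boldsymbol{\Pi}}
\def\bG{\boldsymbol{\Gamma}}
\def\cT{{\cal T}}
\def\cU{{\cal U}}
\def\av#1{\left\langle #1\right\rangle}

\begin{document}

\title{ANOMALIES AT HIGH TEMPERATURE\\ IN ARBITRARY GAUGE FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fermions in a hot plasma have a thermal mass and are described by the
non-local Hard Thermal Loop action. The anomaly equation for this action has
been studied in homogeneous parallel electric and magnetic fields. I prove it
in local form, to all orders in the field and in the thermal mass, for any
smooth Abelian or non-Abelian background acting on a plasma which starts in
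equilibrium. The current contains a part carried by the hard particles. I also
find the exact probability of direct level crossing in constant parallel
fields. It is the Schwinger factor, with the asymptotic thermal mass in place
of the Dirac mass. Level crossing is thus exponentially suppressed, although
the anomaly is unchanged.
\end{abstract}

\section{Introduction}

Baryon number violation in the early Universe takes place in a plasma, where
every fermion has a thermal mass $M$ of order $gT$ and no branch of the
dispersion relation passes through zero energy. The usual picture of the
anomaly,~\cite{ABJ} in which the gauge field lifts levels out of the Dirac
sea,~\cite{NN} is then hard to apply. Elmfors~\cite{E98,E97} posed this problem
within the Hard Thermal Loop (HTL) effective theory. He computed the spectral
function in a constant magnetic field, added a parallel electric field, and
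obtained the anomalous production of chirality from the spectral weight in the
lowest Landau level. Two difficulties remain. A sphaleron is neither Abelian
nor homogeneous and has no Landau levels. Furthermore, the electric field was
included as a phase shift of the eigenstates, and we shall see that this step
fails when $M\neq0$.

It is well known that a heat bath does not alter the anomaly of a local
theory.~\cite{IM,Smilga,Kumar} There are rigorous derivations for free fermions
in general backgrounds~\cite{BS} and for lattice fermions with weak short-range
interactions.~\cite{GMP} For dressed fermions the anomaly has been related to
the poles, zeros and topology of the propagator.~\cite{GS,Zubkov} The HTL
theory is of a different kind. Its self-energy is non-local along light rays
and has a Landau cut through zero frequency at every momentum. It changes the
equal-time propagator at order $M^2/p^2$, while the anomaly comes from the term
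of order $F_{\mu\nu}/p^2$. Power counting, therefore, does not separate the
two.

I show that the local anomaly equation nevertheless holds exactly for the
complete HTL current, in any smooth background and with no cut-off on the
self-energy (Eq.~(\ref{main})). The thermal terms drop out because of rotation
invariance and because the forward scattering amplitude of a hard mode
vanishes. I also show that in constant parallel fields the thermal mass
suppresses direct level crossing exactly as a Dirac mass $\sqrt2M$ would
(Eq.~(\ref{schw})). It differs from a Dirac mass in that the chirality is
passed on to the hard modes instead of being lost. Throughout, the gauge field
is a classical background, the Dirac mass is zero, and corrections beyond the
HTL action are not considered.

\section{HTL propagator in a general background}

It is enough to treat a right-handed field $\psi$, in any unitary
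representation of the gauge group. The left-handed case follows by
$\bs\to-\bs$. We absorb the coupling in $A_\mu$ and put
$\Pi_0=i\partial_t-A_0$ and $\bP=-i\nabla-{\bf A}$, so that
$[\Pi_k,\Pi_l]=i\varepsilon_{klm}B_m$. The HTL action~\cite{BP} gives
\be\label{htl}
 \left[\Pi_0-\bs\cdot\bP-M^2\av{\frac{1-\bs\cdot\bu}{\Pi_0-\bu\cdot\bP}}
 \right]\psi=0~,
\ee
where $\av{\cdot}$ is the average over unit vectors $\bu$. In QED
$M^2=e^2T^2/8$.

As in the kinetic formulation of Blaizot and Iancu,~\cite{BI} the equation can
be made local with one auxiliary spinor $\chi_\bu$ for each direction. Let
$N_\bu=(1-\bs\cdot\bu)/\sqrt2$, which satisfies $N_\bu^2=1-\bs\cdot\bu$. Then
Eq.~(\ref{htl}) is obtained by eliminating $\chi$ from
\be\label{local}
 \Pi_0\psi=\bs\cdot\bP\,\psi+M\av{N_\bu\chi_\bu}~,\qquad
 \Pi_0\chi_\bu=\bu\cdot\bP\,\chi_\bu+MN_\bu\psi~.
\ee
I call $\psi$ soft and $\chi$ hard. For $\Psi=(\psi,\chi)$, with the norm
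$\int(|\psi|^2+\av{|\chi_\bu|^2})$, this is a Schr\"odinger equation with the
self-adjoint Hamiltonian
\be
 H=H_0+V~,\qquad H_0=\bG\cdot\bP+A_0~,\qquad \bG=\bs\oplus\bu~.
\ee
The mixing term $V$ is bounded and independent of the gauge field. We write
$\Gamma^0=1$, and $U(t,t')$ for the evolution operator. A subscript $0$ on $U$,
and on $K$ below, refers to $M=0$.

Except in Section~\ref{s:cross}, space is a flat torus of any size, possibly
with magnetic flux. The background is smooth, and static for $t\le0$. The plasma
starts in equilibrium at any temperature $1/\beta>0$ and then evolves according
to Eq.~(\ref{local}). A chemical potential can be included in $A_0$. The
expectation value of $\frac12[\Psi^\dagger,O\Psi]$ is $-\frac12\Tr OK$, where
\be\label{K}
 K(t)=U(t,0)\,\Phi(H(0))\,U(0,t)~,\qquad
 \Phi(\omega)=\tanh\frac{\beta\omega}{2}~.
\ee
The soft block of $(\omega-H(0))^{-1}$ is the inverse of the operator in
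Eq.~(\ref{htl}). The initial state is thus the thermal HTL state, which in a
constant magnetic field is the one used in Ref.~\cite{E98}. We shall need the
principal value representation of $\Phi$, and its derivative in a direction $Z$:
\begin{align}
 \Phi(H)&=\int ds\,\hat\Phi(s)\,e^{isH}~,\qquad
 \hat\Phi(s)=\frac{1}{i\beta\sinh(\pi s/\beta)}~,\label{Phi}\\
 \Phi'(H)[Z]&=\int ds\,is\,\hat\Phi(s)\int_0^1d\alpha\,
 e^{i\alpha sH}Ze^{i(1-\alpha)sH}~.\label{dPhi}
\end{align}

\section{Level crossing in parallel fields}\label{s:cross}

Consider constant Abelian fields $E,B>0$ along the $z$-axis in infinite space.
At fixed canonical momentum we can choose the origin of time so that
$\Pi_z=Et$. Let $\phi$ be a normalized soft state with spin up in Landau level
$n$, so that $(\bs_\perp\cdot\bP_\perp)^2\phi=2nB\phi$. It lies in the Dirac sea
at early times and is a particle at late times. I shall show that the
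probability to follow this level all the way is
\be\label{schw}
 \lim_{\tau\to\infty}\left|\bigl(\phi,U(\tau,-\tau)\phi\bigr)\right|^2
 =\exp\left[-\frac{\pi(2nB+2M^2)}{E}\right]
\ee
for all $E$, $B$, $M$ and $n$. For finitely many levels, the survival
probability of the level with the largest slope is given by the formula of
Brundobler and Elser,~\cite{BE} which Shytov~\cite{Shytov} derived by
continuation to complex time. I use the same idea. A separate proof is needed
because the slopes $u_z$ of the hard levels form a continuum which reaches the
slope of $\phi$.

We use units in which $E=1$ and put $\nu=nB+M^2$. After a common phase has been
removed the Hamiltonian is
\be
 h=-z\Delta+H_\perp~,\qquad \Delta=1-\Gamma_z\ge0~,\qquad
 H_\perp=\bG_\perp\cdot\bP_\perp+V~,
\ee
with $z=t$. Replace this by $z=t+\zeta$, and let $a_\tau(\zeta)$ be the
corresponding amplitude from $-\tau$ to $\tau$. Since $\Delta$ is bounded,
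$a_\tau$ is analytic. For ${\rm Im}\,\zeta\ge0$ the evolution is a contraction,
so $|a_\tau|\le1$.

Let $P$ project on the soft spin-up states, which form the kernel of $\Delta$.
For large $|z|$ define
\be
 \eta=|z|^{-2}~,\qquad D=\frac{1-P}{z(\Delta+\eta)}~,\qquad
 \xi=DH_\perp\phi+(DH_\perp)^2\phi~.
\ee
Using $PH_\perp\phi=0$ we find
\be\label{res}
 h(\phi+\xi)=PH_\perp DH_\perp\phi
 +\frac{\eta\,(1-P)}{\Delta+\eta}\left(H_\perp\phi+H_\perp DH_\perp\phi\right)
 +H_\perp(DH_\perp)^2\phi~.
\ee
On the hard modes $\Delta=1-u_z$ is uniformly distributed on $[0,2]$, and
$PN_\bu^2P=\Delta P$. The first term is therefore
\be
 \frac1z\left[\frac{2nB}{2+\eta}+M^2\av{\frac{\Delta}{\Delta+\eta}}\right]\phi
 =\frac{\nu}{z}\,\phi+O(|z|^{-3}\ln|z|)~.
\ee
Only finitely many Landau levels occur, so $\bP_\perp$ can be treated as
bounded. Since $|\bu_\perp|\le\sqrt{2\Delta}$, the hard components of
$H_\perp\phi$, $H_\perp DH_\perp\phi$ and $H_\perp(DH_\perp)^2\phi$ are bounded,
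for each $\bu$, by constants times
\be
 \sqrt\Delta~,\qquad \frac1{|z|}~,\qquad
 \frac1{|z|^2}\Bigl(1+\frac{\sqrt\Delta}{\Delta+\eta}\Bigr)~.
\ee
Their soft components are $O(1)$, $O(|z|^{-1})$ and $O(|z|^{-2}\ln|z|)$. After
integration over $\Delta$, the last two terms of Eq.~(\ref{res}) have norms
$O(|z|^{-2}\ln|z|)$. The same bound holds for $\xi/z$, and also for $\dot\xi$
because $\dot D=D\cdot O(1/|z|)$. Hence
\be\label{trial}
 (i\partial_t-h)\left[z^{-i\nu}(\phi+\xi)\right]=O(|z|^{-2}\ln|z|)~,
 \qquad {\rm Im}\,z\ge0~.
\ee

For $\zeta=iy$ with $y$ large, the time integral of this error is
$O(y^{-1}\ln y)$. The argument of $z$ decreases from $\pi$ to $0$, and so
\be\label{largey}
 \limsup_{\tau\to\infty}|a_\tau(iy)-e^{-\pi\nu}|=O(y^{-1}\ln y)~.
\ee
A real $\zeta$ only displaces the time interval. By Eq.~(\ref{trial}), evolution
over a fixed time near $t=\pm\tau$ leaves $\phi$ unchanged as $\tau\to\infty$.
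Thus $a_\tau(\zeta)-a_\tau(0)\to0$ for each real $\zeta$. Poisson's formula and
dominated convergence then give $a_\tau(iy)-a_\tau(0)\to0$ for each $y>0$.
Letting $y\to\infty$ in Eq.~(\ref{largey}) we obtain $a_\tau(0)\to e^{-\pi\nu}$,
which proves Eq.~(\ref{schw}).

This is the vacuum result~\cite{Nikishov} with $m^2$ replaced by the asymptotic
thermal mass $2M^2$, although the gap at zero momentum is $M$. A phase shift of
the eigenstates would have left the modulus of the amplitude independent of
$E$. By conservation of angular momentum a state with $n=0$ mixes with no other
soft state, so for $E\ll M^2$ it ends up almost entirely in the hard modes. We
must, therefore, keep track of the charge which they carry.

\section{The chiral anomaly}

The Noether current of Eq.~(\ref{local}) is
$\psi^\dagger\sigma^\mu\psi+\av{u^\mu\chi_\bu^\dagger\chi_\bu}$. When $\chi$ is
eliminated the second term becomes the HTL vertex. We regularize the current by
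gauge-covariant point splitting. Let $d_\Lambda(r)=\Lambda^3d(\Lambda r)$, where
$d$ is smooth and spherically symmetric, with compact support and unit integral.
For a smooth Hermitian colour matrix $f(t,x)$ define the kernel
\be
 O_f(x,y)=d_\Lambda(x-y)\,W(x,m)f(t,m)W(m,y)~,
\ee
where $m$ is the midpoint and $W$ is the straight Wilson line. The determinant
of the free $\chi$ field is not part of the HTL theory, and dividing it out
subtracts the hard block of $K_0$. The smeared current is thus
\be\label{J}
 J^\mu[f]=-\tfrac12\Tr_{\rm soft}\,\Gamma^\mu O_fK_0
 -\tfrac12\Tr\Gamma^\mu O_f(K-K_0)~.
\ee
The last trace exists because $K-K_0$ contains a factor $V$, which has finite
rank in $\bu$. The equation to be proved is
\be\label{main}
 \lim_{\Lambda\to\infty}\left\{\frac{d}{dt}J^0[f]-J^\mu[D_\mu f]\right\}
 =\frac1{8\pi^2}\int d^3x\;\tr f\,(\bE\cdot\bB+\bB\cdot\bE)~,
\ee
for every $t$, $M$ and $\beta$, uniformly on bounded time intervals. For $f$
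proportional to the unit matrix this is the singlet anomaly, and for general
$f$ it is the covariant non-Abelian anomaly.

\subsection{The Ward identity and the free term}

The operator $O_f$ commutes with $V$ and $\Gamma^\mu$. The covariant derivatives
in $H_0$ act either on $f$ or on the Wilson lines, so that
\be\label{X}
 \partial_tO_f+i[H,O_f]=\Gamma^\mu O_{D_\mu f}+X~,\qquad
 X(x,y)=-ir^l\,d_\Lambda(r)\,\Gamma^\mu G_{\mu l}(x,y)~,
\ee
with $r=x-y$. The function $G_{\mu l}$ is an integral of the field strength
along the line. It is smooth, independent of $\Lambda$ and antisymmetric in its
spatial indices. The leading symbol of $X$ is
\be\label{Xsym}
 \tfrac12\{f,\bE+\bG\times\bB\}\cdot\nabla_p\,\tilde d_\Lambda(p)~,
\ee
where $\tilde d_\Lambda$ is the Fourier transform. The curly bracket in
Eq.~(\ref{main}) equals
\be\label{split}
 -\tfrac12\Tr_{\rm soft}\,XK_0-\tfrac12\Tr X(K-K_0)~.
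\ee

The first term is the usual anomaly. Let $P_\pm(t)$ be the projections on
positive and negative energy of the soft part of $H_0(0)$, evolved with $U_0$.
It is standard~\cite{Seeley,Taylor} that they are classical pseudo-differential
operators of order $0$, smooth in $t$, with principal symbols
$(1\pm\bs\cdot\hp)/2$. The soft block of $K_0$ is $P_+-P_-$ up to a smooth
kernel. Its covariant Wigner transform is $\bs\cdot\hp+\kappa+O(p^{-3})$, where
$(P_+-P_-)^2=1$ and the equation of motion require
\be
 \{\bs\cdot\hp,\kappa\}=\frac{\bB\cdot\hp}{p^2}\,\bs\cdot\hp~,\qquad
 i[\bs\cdot\bp,\kappa]=-(\bE\cdot\nabla_p)\,\bs\cdot\hp~.
\ee
The unique solution is the familiar Berry curvature term~\cite{SY}
\be
 \kappa=\frac{\bB\cdot\hp+\bs\cdot(\bE\times\hp)}{2p^2}~.
\ee
The contribution of $\bs\cdot\hp$ is proportional to $r^kr^lG_{kl}=0$, and that
of the remainder is $O(\Lambda^{-1}\ln\Lambda)$. With Eq.~(\ref{Xsym}) the term
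$\kappa$ gives
\be
 -\frac14\int d^3x\,\tr f\{E_k,B_k\}\int\frac{d^3p}{(2\pi)^3}\,
 \frac{\tilde d'_\Lambda(p)}{p^2}
 =\frac1{8\pi^2}\int d^3x\,\tr f\{E_k,B_k\}~.
\ee
It remains to show that $\Tr X(K-K_0)\to0$.

\subsection{Modes of definite sign}\label{s:sign}

I shall use the standard symbol calculus.~\cite{Taylor} An operator acting on
$\Psi$ is said to have order $m$ if its blocks are classical pseudo-differential
operators of order $m$ which depend smoothly on $t$ and on the directions. The
hard--hard block is required to be an integral operator with a smooth kernel
$Z(\bu,\bu')$. Thus $V$ has order $0$, and an operator of order below $-3$ is of
trace class. We write $Z\simeq Z'$ if $Z-Z'$ is of trace class. None of these
operators depends on $\Lambda$.

Let $\varpi=(1+\bP^2)^{1/2}$ and $w=1+\bP^2/\Lambda^2$, both taken at $t=0$.
Equation~(\ref{X}) gives
\be\label{Xbound}
 \|wXw\|=O(\Lambda^{-1})~,\qquad \|X\varpi^{1/2}\|=O(\Lambda^{-1/2})~.
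\ee
Terms of trace class can therefore be dropped from $K$. By Duhamel's formula and
Eq.~(\ref{dPhi}) they can also be dropped from the Hamiltonian. Products of total
order $\le-3$ can be dropped from $K$ as well, since multiplication by
$\varpi^{-1/2}$ makes them trace class. This remains true if $K_0$ or a free
evolution stands between the factors, because these preserve the Sobolev spaces.
Finally, if $Z$ has order $-1$ and principal symbol $z$, its Hilbert--Schmidt
norm satisfies
\be\label{HS}
 \|w^{-1}Z\|_2^2={\rm const}\cdot\Lambda\int|z|^2+o(\Lambda)~,
\ee
where the integral is over $x$, the directions and the sphere $|\bp|=1$.

At large momentum the sign of the energy of a hard mode is that of
$c=\bu\cdot\hp$. I say that the left leg of $Z$ has type $\pm$ if $P_\mp$
annihilates its soft part and, for some $c_0>0$, the full symbol of its hard part
vanishes unless $\pm c\ge c_0$. The same definition is used for the right leg,
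and $Z$ has type $\pm$ if both legs do.

The free evolution does not mix the types. It intertwines $P_\pm$ exactly. On a
hard mode it is a translation followed by a Wilson line, which does not change
the direction $\hp$ at large momentum, and whose derivatives grow at most
polynomially with the length of the line. Suppose that the adjacent legs of $Z'$
and $Z$ have disjoint closed ranges of $c$, and that their soft parts are either
absent or of opposite type. Then
\be\label{sep}
 Z'\,U_0(t',0)\,e^{isH_0(0)}\,U_0(0,t)\,Z\simeq0~,
\ee
with a trace norm bounded by a power of $1+|s|$. Here $Z'$ may also be diagonal
in $\bu$, and of any order.

We need the fact that modes of definite type stay empty or full when they are
coupled among themselves. Let $H_1=H_0(0)+Z_++Z_-$, with $Z_\pm$ self-adjoint, of
order $0$ and of type $\pm$. Let $Z$ have order $0$ and a left leg of type $+$ at
time $t$. I claim that, for any $a>0$,
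\be\label{empty}
 (1+e^{aH_1})^{-1}\tilde Z\simeq0~,\qquad \tilde Z=U_0(0,t)Z~.
\ee
To see this, choose a common $c_0$ and define a self-adjoint operator $L$,
diagonal in $\bu$. On the soft modes $L=2|H_0(0)|P_-$. On the hard modes its
symbol is $2|\bp|\ell(c)$, where $\ell\ge0$ equals $1$ for $c\le c_0/4$ and $0$
for $c\ge c_0/2$. Put $H_+=H_0(0)+Z_+$ and $\tilde H=H_++L$. For $Z'=L$ or
$Z'=Z_-$ we have
\be
 Z'e^{isH_+}\tilde Z=Z'e^{isH_0}\tilde Z
 +i\int_0^sds'\,Z'e^{i(s-s')H_0}Z_+\,e^{is'H_+}\tilde Z~,
\ee
and both terms are covered by Eq.~(\ref{sep}). A second use of Duhamel's formula
shows that $(e^{isH_1}-e^{is\tilde H})\tilde Z$ has trace norm at most
$C|s|(1+|s|)^k$ for some $k$. By Eq.~(\ref{Phi}), with $\beta$ replaced by $a$,
we may then replace $H_1$ by $\tilde H$ in Eq.~(\ref{empty}). The operator
$\tilde H$ is elliptic and bounded from below, uniformly in $\bu$. Hence
$(1+e^{a\tilde H})^{-1}\varpi^4$ is bounded, while $\varpi^{-4}\tilde Z\simeq0$.
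This proves Eq.~(\ref{empty}). For type $-$ the same holds with $a<0$.

There are two consequences. Taking $H_1=H_0(0)$ and $|a|=\beta$ gives
\be\label{signK}
 K_0Z\simeq\pm Z\qquad\mbox{if the left leg of $Z$ has type $\pm$}~.
\ee
Next, the divided difference of the hyperbolic tangent can be written as
\be
 \Phi'(H_1)[Z]=\frac\beta4\int_{-1}^1d\alpha\;g_\alpha(H_1)\,Z\,g_{-\alpha}(H_1)~,
 \qquad g_\alpha(\omega)=\frac{e^{\alpha\beta\omega/2}}{\cosh(\beta\omega/2)}~.
\ee
Here $g_\alpha\le2$, and $g_\alpha\le4/(1+e^{\pm\beta\omega/2})$ when
$\pm\alpha\le0$. For every $\alpha$ we can thus apply Eq.~(\ref{empty}) on one
side of $Z$, so that
\be\label{signPhi}
 \Phi'(H_1)[Z]\simeq0\qquad\mbox{if $Z$ has type $\pm$ at $t=0$}~.
\ee

\subsection{Removing the non-resonant couplings}

We now perform a transformation of the Schrieffer--Wolff type,~\cite{SW} ordered
in powers of $1/p$ rather than of $M$. To leading order the energies are
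$|\bp|e_a$, with $e_a=\pm1$ for the two soft helicities and $e_a=c$ for the hard
modes. Fix $0<\delta\le1/10$ and a smooth even function $0\le\theta\le1$, equal to
$1$ near the origin and supported in $[-1,1]$.

Suppose that the Hamiltonian contains a term of order $m\le0$ with principal
symbol $z_{ab}$. Choose an anti-Hermitian $S$ of order $m-1$ with principal symbol
\be
 s_{ab}=\frac{1-\theta_{ab}}{|\bp|(e_a-e_b)}\,z_{ab}~,\qquad
 \theta_{ab}=\theta\Bigl(\frac{e_a-e_b}{\delta}\Bigr)~.
\ee
The substitution $\Psi\to e^S\Psi$ adds $[S,H_0]+i\dot S$ to the Hamiltonian,
together with terms of order $m-1$ and terms of trace class. It therefore replaces
$z_{ab}$ by $\theta_{ab}z_{ab}$. With a partition of unity in $(e_a+e_b)/2$, what is
left can be divided into parts of type $\pm$ with $c_0=1/4$, and a hard--hard part
supported in
\be\label{band}
 |c|,\,|c'|\le\tfrac12~,\qquad |c-c'|\le\delta~.
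\ee
We start with $V$ and repeat the step for $m=-1,-2,-3$. This gives a unitary
operator $\cT=e^{S_4}e^{S_3}e^{S_2}e^{S_1}$, static for $t\le0$, with $S_j$ of order
$-j$, such that
\be\label{normal}
 \cT H\cT^\dagger+i\dot\cT\cT^\dagger\simeq H_0+V_++V_-+Y~.
\ee
The operators $V_\pm$ have order $0$ and type $\pm$. The operator $Y$ is hard--hard
and is supported as in Eq.~(\ref{band}). Only $Y$ connects empty and filled modes.

Since $V$ has only soft--hard blocks, we can take the same to be true of $S_1$ and of
the part of $V$ which is kept. The block-diagonal terms of order $-1$ then come from
$[S_1,V]$ and $[S_1,[S_1,H_0]]$, whose principal symbols do not contain the gauge
field. It follows that $Y$ has order $-1$, and that the principal symbols of $S_1$
and of the block-diagonal part of $S_2$ are field independent, rotation covariant and
proportional to the unit colour matrix.

In the region (\ref{band}) the soft--hard coupling is removed completely by $S_1$. Up
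to a cut-off factor between $0$ and $1$, the principal symbol of $Y$ is thus
\be\label{y}
 y(\bu,\bu')=\frac{M^2}{2}\,N_\bu\left[\frac1{\bu\cdot\bp-\bs\cdot\bp}
 +\frac1{\bu'\cdot\bp-\bs\cdot\bp}\right]N_{\bu'}~.
\ee
It is bounded by $C/|\bp|$, with $C$ independent of $\delta$. Moreover
$N_\bu\bs N_\bu=-\bu N_\bu^2$, and therefore
\be\label{forward}
 y(\bu,\bu)=M^2\,\frac{N_\bu(\bu\cdot\bp+\bs\cdot\bp)N_\bu}{(\bu\cdot\bp)^2-\bp^2}=0~.
\ee
The forward amplitude vanishes because the hard modes move at the speed of light.
Hence $Y(\bu,\bu)$ has order $-2$.

\subsection{The thermal contribution}

Let $K^{(\lambda)}$ be defined by Eq.~(\ref{K}) with the Hamiltonian
$H^{(\lambda)}=H_0+V_++V_-+\lambda Y$. By Eq.~(\ref{normal}) we have
$K\simeq\cT^\dagger K^{(1)}\cT$. For $\lambda=0$, Eq.~(\ref{signPhi}), integrated along
$H_0+\alpha(V_++V_-)$, shows that $K^{(0)}(0)\simeq K_0(0)$. Equation~(\ref{signK}) gives
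$[V_\pm,K_0]\simeq0$, so that $K^{(0)}\simeq K_0$ at all times. Taylor's formula in
$\lambda$ then leads to
\be\label{three}
 \Tr X(K-K_0)=I_0+I_1+I_2+o(1)~,
\ee
where
\begin{align}
 I_0&=\Tr X(\cT^\dagger K_0\cT-K_0)~,\nonumber\\
 I_1&=\Tr X\cT^\dagger\,\partial_\lambda K^{(\lambda)}\big|_{\lambda=0}\,\cT~,\\
 I_2&=\int_0^1d\lambda\,(1-\lambda)\,\Tr X\cT^\dagger\,\partial_\lambda^2K^{(\lambda)}\,\cT~.
 \nonumber
\end{align}
We treat the three terms in turn. It is convenient to have cut-offs $q_\pm$ on the hard
modes, diagonal in $\bu$, whose symbols lie between $0$ and $1$, vanish for
$\pm c\le\delta'$ and equal $1$ for $\pm c\ge2\delta'$. Here $\delta'\le\delta/2$.

In $I_0$ the terms of order $\le-3$ can be dropped. The term linear in $S_1$ has only
soft--hard blocks, and its trace with $X$ is zero. We are left with
\be
 I_0=\Tr X\left(-[S_2,K_0]+\tfrac12[S_1,[S_1,K_0]]\right)+o(1)~.
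\ee
The hard block of $S_2$ enters only at $\bu=\bu'$, where its principal symbol vanishes.
On a hard leg of $S_1$, Eq.~(\ref{signK}) allows us to replace $K_0$ by $q_+-q_-$. The
error comes from $1-q_+-q_-$, and is $O(\sqrt{\delta'})$ by Eqs.~(\ref{Xbound}),
(\ref{HS}) and the Schwarz inequality. Letting $\Lambda\to\infty$ and then $\delta'\to0$,
we may thus use principal symbols throughout, with $\bs\cdot\hp\oplus{\rm sign}\,c$ for
$K_0$. Take the trace over spin and $\bu$ of $\Gamma^\mu$ times the bracket. The result
is field independent, rotation covariant and homogeneous of degree $-2$, so it has the
form $(a_0,a_1\hp)/p^2$. Equation~(\ref{Xsym}) then gives
\be
 \lim_{\Lambda\to\infty}I_0=\int d^3x\int\frac{d^3p}{(2\pi)^3}\,
 \frac{\tilde d_\Lambda'(p)}{p^2}\;\tr f\,(a_0\bE+a_1\hp\times\bB)\cdot\hp=0~.
\ee

By Duhamel's formula and Eq.~(\ref{dPhi}), $\partial_\lambda^2K^{(\lambda)}$ is an integral
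of terms $\cU_1Y\cU_2Y\cU_3$. The $\cU_i$ are products of evolution operators and at most
one factor $\Phi(H^{(\lambda)}(0))$. The measure is finite, independent of $\delta$, and
decays exponentially in $s$. Since $\|[H^{(\lambda)},w]w^{-1}\|\le C_\delta/\Lambda$,
conjugation with $w$ changes an evolution over a time $s$ by at most
$e^{C_\delta|s|/\Lambda}-1$ in norm. By Eq.~(\ref{Phi}) it changes $\Phi$ by
$O(1/\Lambda)$, and the same is true for $\cT$. For large $\Lambda$ we can therefore move
the weights from $X$ to the two factors $Y$, at the cost of a constant independent of
$\delta$. Equations~(\ref{HS}), (\ref{band}) and (\ref{y}) give
\be\label{I2}
 \limsup_{\Lambda\to\infty}|I_2|\le\limsup_{\Lambda\to\infty}\frac C\Lambda
 \sup_{0\le t'\le t}\|w^{-1}Y(t')\|_2^2\le C'\delta~.
\ee

For $I_1$ we need
\begin{align}
 \partial_\lambda K^{(\lambda)}\big|_{\lambda=0}\simeq{}&
 U^{(0)}(t,0)\,\Phi'(H^{(0)}(0))[Y(0)]\,U^{(0)}(0,t)\nonumber\\
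 &-i\int_0^tdt'\,U^{(0)}(t,t')\,[Y(t'),K_0(t')]\,U^{(0)}(t',t)~,
\end{align}
where $U^{(0)}$ is generated by $H^{(0)}$. Write $Y=q_+Yq_++q_-Yq_-+Y_0$. The first two
parts have definite type, so they drop out by Eqs.~(\ref{signK}) and (\ref{signPhi}). The
part $Y_0$ is supported in $|c|,|c'|\le\delta+2\delta'<1/4$, away from $V_\pm$. By Duhamel's
formula and Eqs.~(\ref{sep}) and (\ref{signK}), all evolution operators next to it,
including those in $\Phi'$, can then be replaced by free ones.

The resulting operator is hard--hard and of order $-1$. We may therefore put $\cT=1$, since
the term linear in $S_1$ has zero trace with $X$ and the other corrections have order
$\le-3$. All factors except $Y_0$ are now diagonal in $\bu$, and only $Y_0(\bu,\bu)$
contributes. By Eq.~(\ref{forward}) this operator has order $-2$. Its principal symbol is
that of $Y(\bu,\bu)$ multiplied by $1-q_+^2-q_-^2$, which vanishes for $|c|\ge2\delta'$.
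Hence
\be
 \limsup_{\Lambda\to\infty}|I_1|\le\limsup_{\Lambda\to\infty}\frac C\Lambda\sup_{t',\bu}
 \|w^{-1}Y_0(\bu,\bu)\varpi\|_2\,\|\varpi^{-1}w^{-1}\|_2\le C_\delta\sqrt{\delta'}~.
\ee
Since $I_1$ does not depend on $\delta'$, it tends to zero.

The left-hand side of Eq.~(\ref{three}) does not depend on $\delta$, and we have shown that
its upper limit is at most $C'\delta$ in modulus. It therefore tends to zero, which completes
the proof of Eq.~(\ref{main}).

Every estimate applies separately to the soft and hard blocks of $X$. The anomalous term thus
belongs entirely to the soft field. The equation for the local current
$\psi^\dagger\sigma^\mu\psi$ contains, in addition, the point-split exchange term
$iM\av{\chi_\bu^\dagger N_\bu\psi-\psi^\dagger N_\bu\chi_\bu}$. This term is responsible for
the transfer found in Section~\ref{s:cross}, and it cancels in the complete current. For $f=1$
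the total charge of a right-handed field changes by
\be
 \Delta Q=\frac1{4\pi^2}\int d^4x\;\tr\bE\cdot\bB~,
\ee
whatever the thermal mass and the time dependence of the field. For an $SU(2)$ doublet this is
the change in Chern--Simons number, that is, one fermion for each sphaleron transition. For the
electron we subtract the left-handed field and restore the coupling, and find
\be
 \Delta Q_5=\frac{e^2}{2\pi^2}\int d^4x\;\bE\cdot\bB~.
\ee
The value obtained for homogeneous parallel fields in Ref.~\cite{E98} is thus correct for the sum
of the soft and hard charges, and it holds in every smooth background.

\begin{thebibliography}{99}
\bibitem{ABJ} S.L. Adler, {\em Phys. Rev.} {\bf 177}, 2426 (1969);
J.S. Bell and R. Jackiw, {\em Nuovo Cimento} A {\bf 60}, 47 (1969).
\bibitem{NN} H.B. Nielsen and M. Ninomiya, {\em Phys. Lett.} B {\bf 130}, 389 (1983).
\bibitem{E98} P. Elmfors, {\em Anomalies at high temperature}, hep-ph/9802398.
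\bibitem{E97} P. Elmfors, {\em Hard thermal loops in a magnetic field and the chiral anomaly},
hep-ph/9608271.
\bibitem{IM} H. Itoyama and A.H. Mueller, {\em Nucl. Phys.} B {\bf 218}, 349 (1983).
\bibitem{Smilga} A.V. Smilga, {\em Phys. Rev.} D {\bf 45}, 1378 (1992).
\bibitem{Kumar} S.P. Kumar, D. Boyanovsky, H.J. de Vega and R. Holman, hep-ph/9905374.
\bibitem{BS} C. B\"ar and A. Strohmaier, {\em Commun. Math. Phys.} {\bf 347}, 703 (2016).
\bibitem{GMP} A. Giuliani, V. Mastropietro and M. Porta,
{\em Commun. Math. Phys.} {\bf 384}, 997 (2021).
\bibitem{GS} M. Golterman and Y. Shamir, arXiv:2311.12790.
\bibitem{Zubkov} M.A. Zubkov, arXiv:2611.17178.
\bibitem{BP} E. Braaten and R.D. Pisarski, {\em Phys. Rev.} D {\bf 45}, R1827 (1992).
\bibitem{BI} J.-P. Blaizot and E. Iancu, {\em Phys. Rep.} {\bf 359}, 355 (2002).
\bibitem{BE} S. Brundobler and V. Elser, {\em J. Phys.} A {\bf 26}, 1211 (1993).
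\bibitem{Shytov} A.V. Shytov, cond-mat/0312011; for a perturbative proof see
B.E. Dobrescu and N.A. Sinitsyn, cond-mat/0505571.
\bibitem{Nikishov} A.I. Nikishov, {\em Sov. Phys. JETP} {\bf 30}, 660 (1970).
\bibitem{Seeley} R.T. Seeley, {\em Proc. Symp. Pure Math.} {\bf 10}, 288 (1967).
\bibitem{Taylor} M.E. Taylor, {\em Commun. Pure Appl. Math.} {\bf 28}, 457 (1975);
{\em Pseudodifferential Operators} (Princeton University Press, 1981).
\bibitem{SY} D.T. Son and N. Yamamoto, {\em Phys. Rev.} D {\bf 87}, 085016 (2013);
Y. Hidaka, S. Pu and D.-L. Yang, {\em Phys. Rev.} D {\bf 95}, 091901 (2017).
\bibitem{SW} J.R. Schrieffer and P.A. Wolff, {\em Phys. Rev.} {\bf 149}, 491 (1966).
\end{thebibliography}

\end{document}
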